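\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{observe}[theorem]{Observation}

\newcommand*{\eqdef}{\stackrel{\mbox{\normalfont\tiny def}}{=}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\newcommand*{\Fp}{\mathbb{F}_p}
\newcommand*{\wt}{\widetilde}

\title{Meyniel's conjecture for normal Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cops does it take to catch a robber? Meyniel conjectured that $O(\sqrt n)$ are enough on any connected $n$-vertex graph. We prove this for the Cayley graphs and digraphs of all finite groups, provided that the generating set is closed under conjugation. In fact, $\sqrt n+O(1)$ cops suffice. For digraphs this is best possible up to the additive constant, and it is new even for abelian groups. The main tool is a way for a small team of cops to steer one of its members into a prescribed set of positions relative to the robber.
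\end{abstract}

\paragraph{Cops and robbers.}
Several cops, and then a robber, choose vertices of a finite connected graph $\Gamma$. The two sides then alternate turns, starting with the cops. On a turn, each member of the side either moves along an edge or stays put. All positions are visible, and the cops win if one of them ever shares a vertex with the robber. The \emph{cop number} $c(\Gamma)$, introduced by Aigner and Fromme \cite{AF}, is the least number of cops that can force a win. The game may also be played on a strongly connected digraph, with moves following the arcs. We regard a graph as a digraph with arcs in both directions.

The central problem about the game is Meyniel's conjecture, recorded by Frankl \cite{FranklGirth}, that $c(\Gamma)=O(\sqrt n)$ for connected $n$-vertex graphs. Baird and Bonato \cite{BB} asked whether the same holds for digraphs. The bound $n2^{-(1-o(1))\sqrt{\log_2 n}}$ for graphs \cite{LP,SS} was recently improved to $O(n^{3/4}\log n)$ by Erde \cite{Erde}, who reports an independent proof by Geneson. The conjectured bound is known for some special classes, including graphs of diameter two \cite{LP}, random graphs \cite{PW}, and abelian Cayley graphs.

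\paragraph{Cayley graphs.}
If $S$ generates a finite group $G$, then the \emph{Cayley digraph} has vertex set $G$ and arcs $x\to sx$ for $s\in S$. It is a graph when $S=S^{-1}$, and it is \emph{normal} when $S$ is closed under conjugation. In particular, all Cayley digraphs of abelian groups are normal.

Hamidoune \cite{Ham} and Frankl \cite{FranklCayley} bounded the cop number linearly in the degree for abelian groups, and Frankl \cite{FranklGirth} did so for normal Cayley graphs. Bradshaw \cite{Brad} proved Meyniel's conjecture for abelian Cayley graphs, with the bound $7\sqrt n$. Bradshaw, Hosseini and Turcotte \cite{BHT} lowered this to about $0.94\sqrt n$, and obtained about $1.33\sqrt n$ for abelian Cayley digraphs. They also constructed abelian Cayley graphs with cop number $\frac12\sqrt n$ and abelian Cayley digraphs with cop number $\sqrt n$; see \cite{HS} for related examples.

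The upper bounds in \cite{BHT} are proved by induction, passing to the quotient by a cyclic subgroup. A non-abelian group may have no nontrivial proper quotients at all. Thus two problems remained.
\begin{question}\label{q:main}
Does Meyniel's conjecture hold for all normal Cayley graphs and digraphs? What is the best constant in front of $\sqrt n$ for abelian Cayley digraphs?
\end{question}

\paragraph{New results.}
We answer both parts of Question~\ref{q:main}. Our argument needs only the following property, in which the term ``shift'' is taken from \cite{LLT}.

\begin{definition}
A \emph{shift} of a digraph is an automorphism that sends every vertex either to itself or to one of its out-neighbors. A strongly connected digraph is \emph{shiftable} if for every arc $x\to y$ some shift sends $x$ to $y$.
\end{definition}

Normal Cayley digraphs are shiftable, since $x\mapsto sx$ is a shift for each $s\in S$. So is the Schreier digraph of any transitive action with respect to a generating set closed under conjugation. Johnson and Grassmann graphs are examples.

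\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following properties.
\begin{enumerate}[label=\alph*)]
\item Every shiftable $n$-vertex digraph, and in particular every normal Cayley digraph of a group of order $n$, satisfies
\[c(\Gamma)\leq \sqrt n+C.\]
\item Every shiftable $n$-vertex graph satisfies
\[c(\Gamma)\leq 0.84\sqrt n+C.\]
\end{enumerate}
\end{theorem}

By the examples of \cite{BHT}, part (a) is sharp apart from the value of $C$. We do not know the best constant in part (b); the same paper shows that it is at least $1/2$. Our method does not settle Meyniel's conjecture for Cayley graphs with arbitrary generating sets.

\paragraph{Proof idea and the main lemma.}
Fix a shiftable digraph $\Gamma$ with vertex set $V$, where $\abs V=n$, and fix $o\in V$. From now on $S$ denotes the set of all shifts, including the identity, and $G$ is the group that they generate. Then $G$ is transitive on $V$, and $S$ is closed under conjugation. The closed out- and in-neighborhoods of $R\subseteq V$ are $SR$ and $S^{-1}R$, respectively. Put
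\[d\eqdef\abs{So}=\abs{S^{-1}o},\qquad D\eqdef\abs{SS^{-1}o},\qquad \beta(R)\eqdef\abs{S^{-1}R}-\abs R.\]
Choose $A\subseteq S$ so that $a\mapsto ao$ is a bijection from $A$ to $So$. We call the elements of $A$ \emph{letters}. They name the robber's $d$ possible moves, one of which is staying put.

We view the game in a frame in which the robber is always at $o$, and call a cop's position in this frame her \emph{state}. As we check in Section~\ref{sec:frame}, a cop can always keep her state. After the robber plays a letter $a$, a cop outside $R$ can enter $R$ precisely when her state lies in
\[\partial_aR\eqdef aS^{-1}R\setminus R.\]
Each of these $d$ sets has size $\beta(R)$.

A cop who stays in a well-chosen state forbids many letters forever. The plan of forbidding letters until none remain is due to Hamidoune and Frankl \cite{Ham,FranklCayley}, and Bradshaw \cite{Brad} used the pigeonhole principle to forbid many with one cop. The difficulty is to bring a cop to such a state. We replace the induction on quotients by the following lemma, in which $\ln^+ z\eqdef\max(0,\ln z)$.

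\begin{lemma}\label{lem:steer}
Let $U\subseteq V$ and $T_0\subseteq A$ be non-empty, and let $0<\delta\leq1$. Suppose that whenever $U\subseteq R\subsetneq V$ and $\emptyset\neq T\subseteq T_0$, some state lies in $\partial_aR$ for at least $\delta\abs T$ letters $a\in T$. If the robber plays only letters of $T_0$, then
\[\left\lfloor \delta^{-1}\bigl(1+\ln^+(\delta\abs{T_0})\bigr)\right\rfloor+1\]
cops, starting in arbitrary states, can force one of their states into $U$ or else catch the robber.
\end{lemma}

This turns the game into a problem about the overlaps of the sets $\partial_aR$. There are two reasons why these sets might overlap heavily: their union may be small, or each of them may be large. One of the two applies, according to how quickly neighborhoods grow.

\begin{theorem}\label{thm:boundary}
Let $\emptyset\neq R\subsetneq V$, and put $L\eqdef D/d$. Then
\begin{enumerate}[label=\alph*)]
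\item $\displaystyle \abs[\Big]{\bigcup_{a\in A}\partial_aR}\leq 4(L^3\ln n+1)\,\beta(R)$,
\item $\displaystyle \frac{\beta(R)}{n-\abs R}\geq \frac1n\min\Bigl(\frac{\sqrt{\abs R D}}2,\ \frac D{48}\Bigr)$.
\end{enumerate}
\end{theorem}

If $L$ is bounded, then part (a) shows that $O(\log^2n)$ cops win outright. If $L$ is large, then part (b) shows that $\sqrt n/100$ cops can deliver one of their number to any target set that is not too small. The same small team, replenished by one cop each time, then posts the forbidding cops one after another.

\section{The robber's frame}\label{sec:frame}
Let the cops pass on their first turn, so that each subsequent round consists of a move of the robber followed by a move of the cops. We maintain an element $r\in G$ such that the robber is at $ro$. His next vertex is $rao$ for a unique $a\in A$. We then say that he \emph{plays} $a$, and replace $r$ by $ra$. The state of a cop at the vertex $v$ is $r^{-1}v$. So, a cop in state $o$ has caught the robber.

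\begin{observe}\label{obs:rule}
If the robber plays $a$, then a cop in state $x$ may end the round in any state of $a^{-1}Sx$. In particular, she may keep the state $x$. She can end the round in a set $R$ if and only if $x\in aS^{-1}R$.
\end{observe}
\begin{proof}
The cop starts at $rx$ and may move to any vertex of $Srx=rSx$. Her possible new states therefore form the set $(ra)^{-1}rSx=a^{-1}Sx$. This set contains $x$ because $a\in S$, and it meets $R$ exactly when $x\in S^{-1}aR=aS^{-1}R$.
\end{proof}

Since $R\subseteq aS^{-1}R$, we indeed have $\abs{\partial_aR}=\beta(R)$. By strong connectivity, $\beta(R)\geq1$ whenever $\emptyset\neq R\subsetneq V$.

Say that a state \emph{blocks} the letter $a$ if it belongs to
\[X_a\eqdef aS^{-1}o.\]
A cop who keeps such a state catches the robber in the first round in which he plays $a$. Each $X_a$ has $d$ elements, and all of these sets lie in the $D$-element set $SS^{-1}o$.

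For completeness, we verify that Theorem~\ref{thm:main}(a) is sharp, a fact due to \cite{BHT}. Let $p$ be an odd prime, and consider the Cayley digraph of $\Fp^2$ whose moves, including staying put, are the $p$ vectors $(t,t^2)$. A nonzero vector is a difference of two moves in at most one way. Hence a cop who is not on the robber's vertex can punish at most one of his $p$ moves. Moreover, $p-1$ cops dominate at most $p(p-1)<p^2$ vertices, so the robber has a safe start. The cop number is thus at least $p=\sqrt n$.

\section{Steering a cop}
\begin{proof}[Proof of Lemma~\ref{lem:steer}]
For each non-empty $T\subseteq T_0$ we list the states outside $U$ as $x_1,x_2,\dots$ in the following way. Having chosen $x_1,\dots,x_{j-1}$, apply the hypothesis to $T$ and $R=U\cup\{x_1,\dots,x_{j-1}\}$, and let $x_j$ be the state that it provides. Define
\[\rho_T(x_j)\eqdef j,\qquad I(T,x_j)\eqdef\{a\in T: x_j\in\partial_aR\}.\]
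Then $\abs{I(T,x)}\geq\delta\abs T$ for every $x\notin U$. By Observation~\ref{obs:rule}, if the robber plays a letter of $I(T,x)$, then a cop in state $x$ can either enter $U$ or decrease her value of $\rho_T$. We also set $\rho_\emptyset(x)\eqdef0$ and $I(\emptyset,x)\eqdef\emptyset$.

Let $m$ be the number of cops in the lemma, and suppose that their states $y_1,\dots,y_m$ all lie outside $U$. Define
\[T_i\eqdef T_{i-1}\setminus I(T_{i-1},y_i)\qquad\text{for }i=1,\dots,m.\]
Because $\abs{T_i}\leq(1-\delta)\abs{T_{i-1}}$, at most $1/\delta$ letters remain after $\lceil\delta^{-1}\ln^+(\delta\abs{T_0})\rceil$ steps. Each further step removes a letter if any is left, so another $\lfloor1/\delta\rfloor$ steps remove them all. Hence $T_m=\emptyset$.

The robber's next letter therefore belongs to $I(T_{i-1},y_i)$ for some $i$. Let the $i$th cop enter $U$ or decrease $\rho_{T_{i-1}}$, and let all other cops keep their states. If $U$ has not been reached, recompute $T_1,\dots,T_m$. The sets $T_0,\dots,T_{i-1}$ are unchanged, and so the vector
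\[\bigl(\rho_{T_0}(y_1),\rho_{T_1}(y_2),\dots,\rho_{T_{m-1}}(y_m)\bigr)\in\{0,1,\dots,n\}^m\]
has decreased in the lexicographic order. That can happen only finitely many times.
\end{proof}

The simplest case of the lemma gives a bound of the same type as those of Hamidoune and Frankl.
\begin{corollary}\label{cor:finish}
If the robber is confined to a set of $t\geq1$ letters, then $t+1$ cops can catch him from any starting states.
\end{corollary}
\begin{proof}
Take $U=\{o\}$ and $\delta=1/t$. The hypothesis of Lemma~\ref{lem:steer} holds because the sets $\partial_aR$ are non-empty.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
In this section we assume Theorem~\ref{thm:boundary}, which is proved in the next one. We may suppose that $n$ is large, since $c(\Gamma)\leq n$. Put $K\eqdef2000$.

If $d\leq\sqrt n/2$, then we are done by Corollary~\ref{cor:finish}. If $L\leq10^4K^2$, then by Theorem~\ref{thm:boundary}(a) and the pigeonhole principle, Lemma~\ref{lem:steer} applies with $U=\{o\}$, $T_0=A$ and $\delta^{-1}=4(L^3\ln n+1)$. This gives $c(\Gamma)=O(\log^2n)$. We therefore assume that
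\begin{equation}\label{eq:range}
d>\sqrt n/2\qquad\text{and}\qquad D>10^4K^2d.
\end{equation}
Define
\[k\eqdef\left\lceil\frac{4K^2d^2}D\right\rceil,\qquad u\eqdef\frac D{d-k},\qquad\theta\eqdef\frac du,\qquad\sigma\eqdef\sqrt{du}.\]
By \eqref{eq:range} we have $k\leq d/1000$. Note that $d=\sigma\sqrt\theta$ and $u=\sigma/\sqrt\theta$, and that
\begin{equation}\label{eq:sigma}
\sigma\leq\sqrt{\frac{nd}{d-k}}\leq1.001\sqrt n.
\end{equation}

\begin{lemma}\label{lem:deliver}
For every set $U$ of at least $k$ states, a team of $\lfloor0.008\sqrt n\rfloor$ cops, starting in arbitrary states, can force one of its members into $U$ or else catch the robber.
\end{lemma}
\begin{proof}
Let $\delta\eqdef Kd/n$, which is at most $1$ by \eqref{eq:range}. Both $\sqrt{kD}/2$ and $D/48$ are at least $Kd$. So, Theorem~\ref{thm:boundary}(b) gives $\beta(R)\geq\delta(n-\abs R)$ whenever $U\subseteq R\subsetneq V$. Averaging over the states outside $R$ verifies the hypothesis of Lemma~\ref{lem:steer} with $T_0=A$. Writing $y=d/\sqrt n$, we need at most
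\[\frac{1+\ln(Ky^2)}{Ky}\sqrt n+1\]
cops. The fraction is decreasing for $y\geq1/2$, and at $y=1/2$ it is less than $0.0073$.
\end{proof}

To \emph{post} a cop in $U$ means to use Lemma~\ref{lem:deliver} to bring some cop into $U$, and to have her keep her state from then on, until the robber plays a letter that she blocks. The rest of the team remains available. Let $T$ denote the set of letters not blocked by the cops posted so far. Initially $T=A$, and we may assume that the robber plays only letters of $T$.

We post cops in two stages, and then finish with Corollary~\ref{cor:finish}. (If $T$ becomes empty, the robber is caught in the next round.) If $p$ cops are posted altogether and $t'$ letters remain, then this strategy shows that
\begin{equation}\label{eq:total}
c(\Gamma)\leq\max\bigl(p+0.008\sqrt n,\ p+t'+1\bigr).
\end{equation}

\paragraph{The first stage.}
Let $E$ be the set of states that block at least $\max(3,\abs T/u)$ letters of $T$. As long as $\abs E\geq k$, we post a cop in $E$ and update $T$ and $E$. Let $p_1$ be the number of cops so posted, and let $t$ be the size of $T$ when the stage ends.

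We claim that at this point
\begin{equation}\label{eq:end}
t\leq2u,\qquad\text{and every state outside $E$ blocks at most two letters of $T$.}
\end{equation}
This is clear if $t=0$. Otherwise, the sets $X_a\setminus E$ with $a\in T$ have at least $d-k$ elements each and lie in a set of size $D$. Hence some state outside $E$ blocks at least $t(d-k)/D=t/u$ letters of $T$. As this state is not in $E$, it must block fewer than three. Thus $t/u\leq2$, and the threshold defining $E$ equals $3$. This proves \eqref{eq:end}.

To bound $p_1$, consider the function
\[f(z)\eqdef\begin{cases}(z+2u)/3&\text{if }0\leq z\leq3u,\\[2pt] u\bigl(\tfrac53+\ln\tfrac z{3u}\bigr)&\text{if }z\geq3u.\end{cases}\]
It is concave, with $f'(z)=1/\max(3,z/u)$. Each posted cop therefore decreases $f(\abs T)$ by at least $1$, and so
\begin{equation}\label{eq:p1}
p_1\leq f(d)-\frac{t+2u}3.
\end{equation}

If $\theta\geq100$, we skip the second stage. By \eqref{eq:sigma}, \eqref{eq:end} and \eqref{eq:p1},
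\[p_1+t\leq f(d)+\frac{2u}3=\sigma\cdot\frac{7/3+\ln(\theta/3)}{\sqrt\theta}\leq0.6\sqrt n,\]
and both parts of the theorem follow from \eqref{eq:total}. Suppose from now on that $\theta<100$. Then $d^2/D=\theta d/(d-k)<101$. Together with \eqref{eq:range} and \eqref{eq:sigma}, this yields
\begin{equation}\label{eq:const}
k=O(1)\qquad\text{and}\qquad\sigma\leq\sqrt n+O(1).
\end{equation}

Every cop posted in the second stage will block at least two new letters. Consequently $p\leq d/2$, and also $p\leq p_1+t/2\leq f(d)-u/3$. These two bounds give
\[\frac p\sigma\leq\begin{cases}\sqrt\theta/2&\text{if }\theta\leq2,\\[2pt] (\theta+1)/(3\sqrt\theta)&\text{if }2\leq\theta\leq3,\\[2pt] \bigl(\tfrac43+\ln\tfrac\theta3\bigr)/\sqrt\theta&\text{if }\theta\geq3.\end{cases}\]
The right side is largest at $\theta=3e^{2/3}$, where it is less than $0.828$. Hence
\begin{equation}\label{eq:posted}
p\leq0.83\sqrt n.
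\end{equation}
So, the first term of the maximum in \eqref{eq:total} is less than $0.84\sqrt n$, and it remains to bound $p+t'$.

\paragraph{The second stage for digraphs.}
We choose the targets as in the transversal bound of Chv\'atal and McDiarmid \cite{CM}. For each $a\in T$ pick a set $X'_a\subseteq X_a\setminus E$ of size exactly $d-k$. By \eqref{eq:end}, no state lies in three of these sets. Form a loopless multigraph on $T$ in which each state of $X'_a\cap X'_b$, for $a\neq b$, is an edge joining $a$ and $b$. Its maximum degree is at most $d-k$, and it has at least
\[t(d-k)-D=(d-k)(t-u)\]
edges. Shannon's theorem \cite{Sh} says that the edges of a loopless multigraph of maximum degree $\Delta$ can be partitioned into at most $3\Delta/2$ matchings. So, there is a (possibly empty) matching with at least $2(t-u)/3$ edges.

The edges of this matching are states. As long as at least $k$ of them are without a posted cop, we post a cop in one of those. In this way we post $p_2\geq2(t-u)/3-k$ cops, each of whom blocks two new letters. By \eqref{eq:p1},
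\[p+t'\leq p_1+p_2+(t-2p_2)\leq f(d)+k.\]
Suppose that $\theta\geq1$. If $\theta\leq3$, then $f(d)/\sigma=(\theta+2)/(3\sqrt\theta)\leq1$. If $\theta\geq3$, then
\[\frac{f(d)}\sigma=\frac{5/3+\ln(\theta/3)}{\sqrt\theta}\leq\frac2{\sqrt{3e^{1/3}}}<1.\]
Thus $p+t'\leq\sigma+k$. If instead $\theta<1$, then we simply have $p+t'\leq d\leq\sigma$. In view of \eqref{eq:const}, this proves part (a).

\paragraph{The second stage for graphs.}
If $\Gamma$ is a graph, then $S=S^{-1}$, and so $X_a=aSo$. For any two letters $a$ and $b$, the state
\[abo=b(b^{-1}ab)o\]
blocks both of them. For a fixed $a\in T$, the states $abo$ with $b\in T\setminus\{a\}$ are distinct. Hence, as long as $\abs T>k$, we can post a cop who blocks at least two letters of $T$. We end with $t'\leq k=O(1)$, and part (b) follows from \eqref{eq:total} and \eqref{eq:posted}.\qed

\section{Boundaries of sets}
It remains to prove Theorem~\ref{thm:boundary}. We do so inside the group $G$. Let $H$ be the stabilizer of $o$, and for $W\subseteq V$ put $\wt W\eqdef\{g\in G: go\in W\}$. Then $\wt WH=\wt W$ and $\abs{\wt W}=\abs W\abs H$. Being closed under conjugation, $S$ and $S^{-1}$ commute with every subset of $G$; we use this without further mention. Define
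\[M\eqdef SH,\qquad P\eqdef MM^{-1}=SS^{-1}H,\qquad Q\eqdef MP=SSS^{-1}H.\]
We have $\abs M=d\abs H$ and $\abs P=D\abs H$.

Fix $R$, and write $B\eqdef S^{-1}R$ and $\beta\eqdef\beta(R)$. Note that $\wt B=\wt RS^{-1}=\wt RM^{-1}$. For $X\subseteq G$ and $g\in G$ let
\[\lambda_X(g)\eqdef\abs{Xg\setminus X}/\abs H.\]
This function satisfies $\lambda_X(g^{-1})=\lambda_X(g)$ and $\lambda_X(gg')\leq\lambda_X(g)+\lambda_X(g')$, and it is unchanged if $X$ is replaced by its complement. Both $\lambda_{\wt R}$ and $\lambda_{\wt B}$ vanish on $H$. Both are at most $\beta$ on $S$, because $\wt Rs^{-1}\subseteq\wt B$ and $\wt R\subseteq\wt B\cap\wt Bs$ for $s\in S$. Therefore
\begin{equation}\label{eq:lambda}
\lambda_{\wt R}\leq2\beta\ \text{ on }P\qquad\text{and}\qquad\lambda_{\wt B}\leq3\beta\ \text{ on }Q.
\end{equation}

We need two standard inequalities for non-empty subsets of a finite group. The first is Ruzsa's triangle inequality
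\begin{equation}\label{eq:ruzsa}
\abs X\,\abs{YZ^{-1}}\leq\abs{XY^{-1}}\,\abs{XZ^{-1}}.
\end{equation}
It holds because $(x,yz^{-1})\mapsto(xy^{-1},xz^{-1})$ is injective once a representation of each element of $YZ^{-1}$ is fixed. The second is due to Petridis.
\begin{lemma}[{\cite[Proposition 2.1]{Pet}}]\label{lem:pet}
Suppose that $\kappa=\abs{XY}/\abs X$ satisfies $\kappa\leq\abs{X'Y}/\abs{X'}$ for all non-empty $X'\subseteq X$. Then $\abs{ZXY}\leq\kappa\abs{ZX}$ for every $Z$.
\end{lemma}

\paragraph{Proof of Theorem~\ref{thm:boundary}(a) (slow growth).}
We first show that $\abs Q\leq L^3\abs M$. Choose a non-empty $X\subseteq M$ minimizing $\kappa=\abs{XM^{-1}}/\abs X$. Then $\kappa\leq\abs P/\abs M=L$. By Lemma~\ref{lem:pet},
\[\abs{X(SM)^{-1}}=\abs{S^{-1}XM^{-1}}\leq\kappa\abs{S^{-1}X}\leq\kappa\abs{XM^{-1}}=\kappa^2\abs X.\]
Applying \eqref{eq:ruzsa} with $Y=SM$ and $Z=M$ gives $\abs Q\leq\kappa^3\abs X\leq L^3\abs M$.

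Next we cover $P$ by a few translates of $M^{-1}$. Let $F$ consist of $\lfloor L^3\ln n\rfloor+1$ independent uniformly random elements of $Q$. An element $y\in P$ lies in $M^{-1}F$ if and only if $F$ meets $My$. Since $My\subseteq Q$, this fails with probability at most $(1-L^{-3})^{\lfloor L^3\ln n\rfloor+1}<1/n$. The set $My$ depends only on the coset $Hy$, and $P=HP$ is a union of $D\leq n$ such cosets. Hence $P\subseteq M^{-1}F$ for some choice of $F$.

For this choice, $\wt RP\subseteq\wt RM^{-1}F=\wt BF$. By \eqref{eq:lambda}, every $g\in F$ satisfies
\[\abs{\wt Bg\setminus\wt R}\leq\abs{\wt Bg\setminus\wt B}+\abs{\wt B\setminus\wt R}\leq4\beta\abs H.\]
As $\wt RP$ is the preimage of $SS^{-1}R$ in $G$, we conclude that $\abs{SS^{-1}R\setminus R}\leq4\beta\abs F$. Each $\partial_aR$ is contained in $SS^{-1}R\setminus R$, so part (a) follows.\qed

\paragraph{Proof of Theorem~\ref{thm:boundary}(b) (fast growth).}
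Suppose first that $\abs R\leq D/4$. Inequality \eqref{eq:ruzsa} with $X=\wt R$ and $Y=Z=M$ reads $\abs R D\leq\abs B^2$. Hence
\[\beta\geq\sqrt{\abs R D}-\abs R\geq\tfrac12\sqrt{\abs R D},\]
which suffices.

For $\abs R>D/4$ we use an averaging argument in the manner of Olson \cite{Ol}. Let $w\eqdef\min(\abs R,n-\abs R)$, and let $X$ be whichever of $\wt R$ and $G\setminus\wt R$ has $w\abs H$ elements. Put $j\eqdef\lceil2w/D\rceil$ and $Z\eqdef P^{3j}$.

We claim that $\abs Z\geq2\abs X$. This is clear if $Z=G$. Otherwise, since $P$ is a symmetric generating set containing the identity, there are elements $g_0,\dots,g_{j-1}$ whose word lengths with respect to $P$ are $0,3,\dots,3(j-1)$. The sets $g_iP$ are disjoint subsets of $Z$, and so $\abs Z\geq jD\abs H\geq2\abs X$, as claimed.

Because $\sum_{z\in G}\abs{Xz\cap X}=\abs X^2$, some $z\in Z$ satisfies $\abs{Xz\cap X}\leq\abs X/2$. Subadditivity and \eqref{eq:lambda} now give
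\[w/2\leq\lambda_X(z)=\lambda_{\wt R}(z)\leq3j\cdot2\beta,\]
that is, $\beta\geq w/(12j)$. If $w\geq D/4$, then $j\leq4w/D$, and so $\beta\geq D/48$. If $w<D/4$, then $w=n-\abs R$ and $j=1$, and so $\beta/(n-\abs R)\geq1/12$. In both cases $\beta/(n-\abs R)\geq D/(48n)$.\qed

\end{document}
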